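# On the Optimal Number of Projections for Frequency Moments of Non-negative Data Streams

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to absolute constants, how many linear projections are needed to approximate the $\alpha$th frequency moment of a non-negative vector of length $D$ within a $1\pm\epsilon$ factor with probability $1-\delta$. With $\Delta=|\alpha-1|$ and $K=\frac{1+\epsilon}{1-\epsilon}$, the answer is

$$k=\Theta\left(1+\min\left\{\frac{D}{K^{1/\Delta}},\ \frac{\log(1/\delta)}{\log\left(1+(K-1)^2/\Delta^2\right)}\right\}\right)$$

for all $0<\alpha\le2$ ($\alpha\ne1$), $0<\epsilon<1$, $0<\delta\le1/3$ and $D\ge1$. There are three contributions.

1. **Estimators on both sides of $\alpha=1$.** Skewed stable random projections attain the second term of the minimum, with constants that do not depend on $\alpha$.
2. **Lower bounds for every linear sketch.** No projection matrix and no estimator can do better. For $\Delta\le\epsilon\le1/2$ and large $D$, the smallest failure probability attainable with $k$ projections is $\left(\Theta(\Delta/\epsilon)\right)^k$. This gives the leading constant of the sample complexity as $\Delta/\epsilon\to0$.
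3. **Space in bits.** For entries bounded by a polynomially large $M$, the optimal space of a strict Turnstile algorithm is $\Theta(k\log M)$ bits. Here random bits are free and the stream length is unrestricted.

# 1 Introduction

A *Turnstile* stream updates a vector $A\in\mathbb R^D$ by adding positive or negative increments to its coordinates. We assume that $A\ge0$ at the time of the query, and we want to approximate

$$F=F(A)=\sum_{i=1}^DA_i^\alpha,\qquad 0<\alpha\le2 .$$

At $\alpha=1$ one counter gives the exact answer. Li [15] introduced *skewed stable random projections*, later called Compressed Counting, to exploit this when $\Delta=|\alpha-1|$ is small. He proved a sample complexity $k=G\epsilon^{-2}\log(2/\delta)$, with $G\to\epsilon^2/\log(1+\epsilon)$ as $\Delta\to0$. This paper finds the best possible bound over all linear methods.

A *linear sketch of size $k$* consists of a random matrix $\mathbf R\in\mathbb R^{D\times k}$, with rows $r_i$ and any distribution, and an estimator $\hat F$. The estimator may use $\mathbf R$, the projections $x=\sum_iA_ir_i$, and further random bits. The sketch is *$(\epsilon,\delta)$-accurate* if $\mathbf{Pr}(|\hat F-F|>\epsilon F)\le\delta$ for every fixed $A\ge0$. Let $k^*\ge1$ be the smallest size of such a sketch. Throughout, $\alpha\neq1$ and

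$$K=\frac{1+\epsilon}{1-\epsilon},\qquad \eta=\frac{K-1}{\Delta},\qquad N_0=K^{1/\Delta}.$$

For $\epsilon\le1/2$ we have $2\epsilon/\Delta\le\eta\le4\epsilon/\Delta$. Two vectors whose moments differ by a factor larger than $K$ have no correct answer in common. The constants $c,C>0$, and those hidden in $O,\Omega,\Theta$, are absolute.

## 1.1 Skewed Stable Distributions

Let $\sigma=\mathrm{sgn}(\alpha-1)$. Let $Z$ be the fully skewed stable variable $S(\alpha,1,|\cos(\pi\alpha/2)|)$ in the notation of [15]. It is positive when $\alpha<1$, and it satisfies [20, Proposition 1.2.12]

$$\mathrm E\,e^{-sZ}=\exp(\sigma s^\alpha),\qquad s\ge0.\tag{1}$$

If the entries of $\mathbf R$ are i.i.d. copies of $Z$, the projections $x_j$ are i.i.d. copies of $F^{1/\alpha}Z$. The moment formula in [15, Lemma 1] becomes

$$\mathrm E|Z|^\lambda=\cos\left(\frac{\pi\lambda\min\{\alpha,2-\alpha\}}{2\alpha}\right)\frac{\Gamma(1-\lambda/\alpha)}{\cos(\pi\lambda/2)\,\Gamma(1-\lambda)},\qquad -1<\lambda<\alpha .$$

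Since $\Gamma(3/4)<1.23$ and $\Gamma>0.88$ on $(0,\infty)$, it gives

$$\mathrm E|Z|^{\pm\alpha/4}\le2.\tag{2}$$

We will also use $\varphi(z)=(z^\alpha-z)/(\alpha-1)$. For $z>0$ and $0<|a|\le1$,

$$1-\frac1z\le\frac{z^a-1}{a}\le z-1,\quad\text{and so}\quad z-1\le\varphi(z)\le z^2-z,\quad|\varphi'(z)|\le2\max\{z,1/z\}.\tag{3}$$

## 1.2 Previous Bounds

For $\alpha<1$, the bound of [15] has been improved in two regimes. The sample minimum needs about $\log(1/\delta)/\log(\epsilon/\Delta)$ projections as $\Delta\to0$ with $\epsilon$ fixed [16]. The estimator of Li and Zhang [17] needs $O(\Delta^2\epsilon^{-2}\log(1/\delta))$ projections for $\epsilon\le\Delta$. Both analyses use the positivity of $Z$, which fails for $\alpha>1$. Clifford and Cosma [3] obtained the corresponding bound for Shannon entropy.

The closest lower bound is due to Kane, Nelson and Woodruff [12]. For constant $\delta$, they proved a strict Turnstile space bound of order $\Delta^2/\epsilon^2$ times a logarithm. That factor drops below one when $\epsilon>\Delta$, which is the regime of [15]. The dependence on $\delta$ is known for norm estimation with signed vectors [9], and for $\alpha=2$ even without deletions [21]. Large approximation factors are studied in [2, 18]. We know of no earlier lower bound that is tight jointly in $\Delta$, $\epsilon$ and $\delta$.

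## 1.3 Summary of Results

### 1.3.1 The sample complexity

**Theorem 1** *For $0<\alpha\le2$, $\alpha\ne1$, $0<\epsilon<1$, $0<\delta\le1/3$ and $D\ge1$,*

$$k^*=\Theta\left(1+\min\left\{\frac D{N_0},\ \frac{\log(1/\delta)}{\log(1+\eta^2)}\right\}\right).$$

### 1.3.2 The neighborhood of $\alpha=1$

**Theorem 2** *Let $\Delta\le\epsilon\le1/2$, $k\ge1$ and $D\ge11(k+1)N_0^2$. The infimum $\delta^*$ of the failure probabilities of sketches of size $k$ satisfies*

$$(c\Delta/\epsilon)^k\le\delta^*\le(C\Delta/\epsilon)^k .$$

*Skewed stable projections attain the upper bound for every $D$.*

Hence, for large $D$ and $\epsilon/\Delta>C$,

$$\frac{\log(1/\delta)}{\log(\epsilon/\Delta)+\log(1/c)}\le k^*\le\left\lceil\frac{\log(1/\delta)}{\log(\epsilon/\Delta)-\log C}\right\rceil .$$

Up to rounding, the optimal $G$ is therefore asymptotic to $\epsilon^2/\log(\epsilon/\Delta)$, on both sides of $\alpha=1$.

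### 1.3.3 The space in bits

An *$S$-bit algorithm* is a probability distribution over deterministic automata with at most $2^S$ states, which read updates $(i,\pm1)$. It must be $(\epsilon,\delta)$-accurate on every stream, of any length, that stays non-negative and ends in $\{0,\dots,M\}^D$. The algorithm need not be linear.

**Theorem 3** *Let $\epsilon\le1/2$, $\delta\le1/4$ and $M\ge\left(2D/(\alpha\epsilon\Delta\delta)\right)^{C/\alpha}$. The smallest possible $S$ is $\Theta(k^*\log M)$.*

# 2 The Estimators

In Sections 2.1 and 2.2, $\mathbf R$ has i.i.d. entries distributed as $Z$.

## 2.1 The Laplace Transform Estimator

Given $b$ projections, let $\hat s>0$ solve

$$\frac1b\sum_{j=1}^be^{-\hat sx_j}=e^{\sigma/\Delta},\qquad\text{and set}\qquad\hat F_{lt}=\frac{1-\epsilon^2}{\Delta\,\hat s^{\,\alpha}} .$$

If there is no solution, set $\hat F_{lt}=0$. Empirical transforms were used as estimators in [3, 12]. The point here is to work at the level $e^{\sigma/\Delta}$, where the relative variance is bounded and a relative change of $\Delta$ in $F$ changes the mean by a constant factor.

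**Lemma 1** *With $b=O(1+\eta^{-2})$, $\mathbf{Pr}(|\hat F_{lt}-F|>\epsilon F)\le0.1$. Hence a median of independent copies is $(\epsilon,\delta)$-accurate with $k=O((1+\eta^{-2})\log(1/\delta))$.*

**Proof:** See Appendix A. □

## 2.2 The Order Statistic Estimators

Let $\hat F_j=\Delta^{\alpha-1}|x_j|^\alpha$. Write $x_j=F^{1/\alpha}Z_j$ and $T_j=\Delta^{-1/\alpha}Z_j+\sigma/\Delta$. Then $\hat F_j=F\,|1-\sigma\Delta T_j|^\alpha$.

**Lemma 2** *For $1\le t\le1/\Delta$, $\mathbf{Pr}(T_j\le-t)\le e^{-t}$ and $\mathbf{Pr}(T_j\ge t)\le60/t$.*

**Proof:** See Appendix B. □

The two tails are very unequal, which suggests a low order statistic.

**Lemma 3**

*(a) Let $\epsilon\le1/2$ and $t=\epsilon/(3\Delta)\ge60$. Output $\hat F_j$, where $x_j$ is the $\lceil k/\log t\rceil$th smallest projection. The failure probability is at most $(330/t)^k$.*

*(b) Let $\epsilon>1/2$. Output $\sqrt{1-\epsilon^2}$ times a median of the $\hat F_j$. The failure probability is at most $(C\eta^{-1/9})^{k/2}$.*

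**Proof:** See Appendix C. □

## 2.3 Block Sums

Split the coordinates into blocks of size at most $b=\lfloor N_0\rfloor$ and keep the sum $y$ of each block. The contribution of a block to $F$ lies between $y^\alpha$ and $b^{1-\alpha}y^\alpha$, and $b^\Delta\le K$. This deterministic sketch never fails, so

$$k^*\le1+2D/N_0.\tag{4}$$

# 3 The Lower Bound for Small $\eta$

**Lemma 4** *There is an absolute constant $c_0>0$ such that $k^*=\Omega(\min\{D,\eta^{-2}\log(1/\delta)\})$ whenever $\eta\le c_0$ and $\delta\le1/3$.*

**Proof:** See Appendix D. □

The proof perturbs half of the coordinates and cancels the effect on the sketch using the other half. The correction could make a coordinate negative. To avoid this, we add its positive part to one input and its negative part to the other.

# 4 The Lower Bound for Large $\eta$

**Lemma 5** *Let $N\ge3$ be an integer with $(k+1)N\le D$, and let $\kappa>0$. Put $\rho=N^\Delta$ and $\theta=\kappa(\rho-1+\Delta)$. Suppose that $\kappa\le1/12$, $\theta\le1/12$ and*

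$$\frac{\rho}{3^\Delta}\cdot\frac{1-6\theta}{1+6\theta}>K.\tag{5}$$

*Then every $(\epsilon,\delta)$-accurate sketch of size $k\ge1$ has $\delta\ge(c\kappa^5/\log N)^k$.*

**Proof:** See Appendix E. □

A nearly flat vector has the same sketch as some non-negative vector with at most $k+1$ nonzero entries. We select that sparse vector by a linear program with random costs and hide it in a heavy-tailed background. The optimality conditions make this replacement injective, and an argument of Dyer, Frieze and McDiarmid [5] bounds its cost.

# 5 The Sample Complexity

**Proof of Theorem 1:** The upper bound follows from (4), from Lemma 1 when $\eta\le C$, and from Lemma 3 when $\eta>C$.

For $\eta\le c_0$ the lower bound is Lemma 4. For $\eta>c_0$, apply Lemma 5 with

$$N=\lceil13N_0\rceil\le14N_0,\qquad\kappa=\frac{\Delta}{12(\rho-1+\Delta)} .$$

Then $\theta=\Delta/12$. Since $\frac{1-\Delta/2}{1+\Delta/2}\ge4^{-\Delta}$, the left side of (5) is at least $(N/12)^\Delta>K$.

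Next, $\rho\le14^\Delta K\le(1+13\Delta)K$, which gives $1/\kappa\le168(1+\eta)$. Also $\log N\le3+\eta$. So either $D<14(k^*+1)N_0$, or $\delta\ge(c/(1+\eta))^{6k^*}$. In both cases the claimed bound follows. □

**Proof of Theorem 2:** The upper bound is Lemma 3(a), and it is trivial when $\epsilon/(3\Delta)<60$.

For the lower bound, take $N=\lceil10N_0^2\rceil\le11N_0^2$ and $\kappa=10^{-4}$. Since $K\le3$, we have $\rho\le99$, so $\rho-1\le22\log\rho$. Also $\Delta\le\log\rho$. Thus $\theta\le23\kappa\log\rho<1/12$, and

$$\frac{1-6\theta}{1+6\theta}\ge e^{-18\theta}\ge\rho^{-1/2}.$$

The left side of (5) is then at least $(\sqrt N/3)^\Delta>K$. As $\log N\le3+2\eta=O(\epsilon/\Delta)$, Lemma 5 completes the proof. □

Because the constants are absolute, we may let $\alpha\to1$.

**Corollary 1** *Let $k$ be the least number of projections that approximate the Shannon entropy of $A/\sum_iA_i$ within an additive $\nu>0$, with failure probability $\delta\le1/3$. Then*

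$$k+1=\Theta\left(1+\min\left\{De^{-2\nu},\ \frac{\log(1/\delta)}{\log(1+\nu^2)}\right\}\right).$$

**Proof:** Given the counter $\sum_iA_i$, approximating $F$ with $K=e^{2\nu'\Delta}$ is equivalent to approximating the Rényi entropy of order $\alpha$ within $\nu'$. For fixed $D$, the Rényi entropy converges uniformly to the Shannon entropy as $\alpha\to1$. Apply Theorem 1 with $\nu'=\nu\pm\min\{\nu/2,1\}$ and $\Delta$ small. □

# 6 The Space Complexity in Bits

The next Lemma is a version of the reduction of Li, Nguyễn and Woodruff [14], which was extended to strict Turnstile streams in [1]. We include a proof of the form that we need.

**Lemma 6** *Suppose that an $S$-bit algorithm is $(\epsilon,\delta)$-accurate, and let $\mu>0$. Then there is a random subgroup $\Lambda\subseteq\mathbb Z^D$ of index at most $2^S$ with the following property. An estimator that sees only $X+\Lambda$ and randomness independent of $X$ is $(\epsilon,\delta+\mu)$-accurate for every $X\in\{0,\dots,M\}^D$.*

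**Proof:** See Appendix F. □

Appendix G turns $\Lambda$ into a real sketch of size $1+2S/\log_2M$ and deduces Theorem 3. A related passage from integer sketches to real sketches appears in [6].

# 7 Conclusion

Skewed stable projections, together with block sums in low dimension, are optimal among all linear sketches up to an absolute constant. As $\Delta/\epsilon\to0$, the leading constant is optimal as well.

We have not determined the leading constant when $\epsilon\ll\Delta$. Theorem 3 does not charge for random bits, and its lower bound uses very long streams; see [10, 11] for the role of stream length. It does not apply to insertion-only streams, where less space suffices for $\alpha<1$ [8].

# A Proof of Lemma 1

The case $F=0$ is trivial. Let $Q(s)=\frac1b\sum_je^{-sx_j}$, so $Q(0)=1$. For $\alpha<1$, $Q$ is decreasing, and for $\alpha>1$ it is convex. In both cases $\sigma\log Q(s)-1/\Delta$ starts negative and has at most one zero.

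Put $\zeta=\min\{1/2,\epsilon/\Delta\}\ge\min\{1/2,\eta/4\}$, and define $s_\pm$ by $Fs_\pm^\alpha=1/\Delta\pm\zeta$. By (1), $\sigma\log\mathrm EQ(s_\pm)=1/\Delta\pm\zeta$. Since $|2^\alpha-2|\le2\Delta$,

$$\frac{\mathrm{Var}\,Q(s_\pm)}{(\mathrm EQ(s_\pm))^2}\le\frac1b\exp\left(|2^\alpha-2|Fs_\pm^\alpha\right)\le\frac{e^3}{b}.$$

Take $b=\lceil80e^3/\zeta^2\rceil$. By Chebyshev's inequality, with probability at least $0.9$ both ratios $Q(s_\pm)/\mathrm EQ(s_\pm)$ are within $\zeta/2$ of $1$. Their logarithms are then smaller than $\zeta$ in absolute value, so $s_-<\hat s<s_+$.

Hence $\Delta F\hat s^{\,\alpha}\in(1-\epsilon,1+\epsilon)$, which gives $|\hat F_{lt}-F|\le\epsilon F$.

# B Proof of Lemma 2

Write $T=T_j$. By (1), $\mathrm Ee^{-uT}=e^{\varphi(u)}$ for $u\ge0$. Taking $u=1$, Markov's inequality gives the left tail bound.

For the right tail, take $u=1/t$. Since $t^\Delta\le\Delta^{-\Delta}<1.5$,

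$$-1.5u\log t\le\varphi(u)\le0,\qquad\varphi(2u)-2\varphi(u)=\frac{|2^\alpha-2|}{\Delta}u^\alpha\le3u .$$

Using $\log^2t\le0.55\,t$ and $e^{3u}-1\le20u$, we obtain

$$\mathrm E(1-e^{-uT})^2=(1-e^{\varphi(u)})^2+e^{2\varphi(u)}\left(e^{\varphi(2u)-2\varphi(u)}-1\right)\le\frac{22}t .$$

The left side is at least $(1-1/e)^2\,\mathbf{Pr}(T\ge t)$.

# C Proof of Lemma 3

(a) Let $q=\lceil k/\log t\rceil$. The $x_j$ and the $T_j$ have the same order. If the $q$th smallest $T_j$ lies in $[-t,t]$, the relative error is at most $3\Delta t=\epsilon$.

Otherwise, either $q$ of the $T_j$ are below $-t$, or more than $k-k/\log t$ of them are above $t$. By Lemma 2 and $t\ge\log^2t$, this has probability at most

$$2^ke^{-tq}+2^k(60/t)^{k-k/\log t}\le(2/t)^k+(120e/t)^k\le(330/t)^k .$$

(b) Let $p=\mathbf{Pr}(\hat F_j/F\notin[K^{-1/2},K^{1/2}])$, and note that $K>3$. Lemma 2 with $t=1/(6\Delta)$ gives $p\le366\Delta$; this is trivial if $t<1$.

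By (2), $\mathrm E(\hat F_j/F)^{\pm1/4}\le3$, so also $p\le6K^{-1/8}$. Therefore $p^9\le C\Delta/K\le C/\eta$.

The median leaves $[K^{-1/2}F,K^{1/2}F]$ with probability at most $(4p)^{k/2}$. Multiplication by $\sqrt{1-\epsilon^2}$ maps this interval onto $[(1-\epsilon)F,(1+\epsilon)F]$.

# D Proof of Lemma 4

Take an accurate sketch of size $k$, and let $a$ be a small absolute constant. Put

$$c_0=a^2,\qquad m=k+1,\qquad n=\lceil m/a^3\rceil,\qquad s=\max\left\{\frac{\epsilon}{a^2\Delta},\frac1{an}\right\}\le1 .$$

If $D<2n$, then $k=\Omega(D)$ and we are done. Otherwise, restrict the sketch to $2n$ coordinates and permute them at random. Append an all-ones column to $\mathbf R$. The rows $r_i\in\mathbb R^m$ are now exchangeable. Let $\omega$ denote all the randomness of the sketch.

**Representing the second half by the first.** For $j>n$, let $c^{(j)}\in\mathbb R^n$ be the shortest solution of $\sum_{i\le n}c_i^{(j)}r_i=r_j$. Let $\tau_j=\|c^{(j)}\|_2^2$, with $\tau_j=\infty$ if there is no solution.

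The leverage score of $r_j$ among $r_1,\dots,r_n,r_j$ is $\tau_j/(1+\tau_j)$, read as $1$ when $\tau_j=\infty$. These $n+1$ scores sum to at most $m$. By exchangeability, as in [4], $\mathrm E\frac{\tau_j}{1+\tau_j}\le m/n$. With $J=\{j>n:\tau_j\le1\}$, it follows that

$$\mathrm E\Big(n-|J|+\sum_{j\in J}\tau_j\Big)\le2m.\tag{6}$$

**Two inputs with the same sketch.** For $i\le n$, let $G_i$ have density $z^2e^{-z}/2$ on $(0,\infty)$. For $j>n$, let $V_j+\log2$ be a standard exponential variable. All of these are independent of each other and of $\omega$. Writing $z^\pm=\max\{\pm z,0\}$, put

$$U_j=V_j^+,\qquad U_j'=\frac{(V_j+\log(1+s))^+}{1+s}.$$

The variable $U'_j$ is nonzero with probability $(1+s)/2$, and it is then exponential with rate $1+s$. The same holds for $U_j$ with $s=0$. Hence $\mathrm EU_j'=\mathrm EU_j$. Also $|U_j'-U_j|\le s(1+U_j)$, so $\mathrm E(U_j'-U_j)^2\le3s^2$.

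Let $d=\sum_{j\in J}(U_j-U_j')c^{(j)}$. Given $\omega$, its terms are independent and centered, so (6) gives

$$\mathrm E\|d\|_2^2\le6s^2m.\tag{7}$$

Define $A=(G+d^-,U)$ and $A'=(G+d^+,U'')$, where $U''_j=U_j'$ for $j\in J$ and $U_j''=U_j$ otherwise. Both vectors are non-negative. They have the same sketch, and in particular the same sum.

**Both inputs are close to one fixed distribution.** Let $P$ be the law of $(G,U)$. The Kullback–Leibler divergence of $U_j'$ from $U_j$ is at most $2s^2$, since the Bernoulli part and the exponential part each contribute at most $s^2$.

For $z\ge0$, the divergence of $G_i+z$ from $G_i$ is

$$z-2\,\mathrm E\log(1+z/G_i)\le z^2/2,$$

because $\mathrm EG_i^{-1}=\mathrm EG_i^{-2}=1/2$. The vector $d$ is independent of $G$. By the chain rule, convexity and (7), the laws of $(\omega,A)$ and $(\omega,A')$ each have divergence at most

$$2s^2n+3s^2m\le5s^2n\tag{8}$$

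from $\mathrm{law}(\omega)\otimes P$.

**Their moments differ.** Put $Y_j=\varphi(U_j')-\varphi(U_j)$. Since the two sums agree,

$$\frac{F(A')-F(A)}{\alpha-1}=\sum_{j\in J}Y_j+\sum_{i\le n}\left(\varphi(G_i+d_i^+)-\varphi(G_i+d_i^-)\right).\tag{9}$$

By (3),

$$\mathrm EY_j=-\frac{\Gamma(1+\alpha)}2\cdot\frac{(1+s)^{1-\alpha}-1}{1-\alpha}\le-\frac s5 .$$

We next bound $\mathrm EY_j^2$. If $V_j\le-s$, then $Y_j=0$. The event $-s<V_j\le2s$ has probability at most $3s$, and on it $|Y_j|\le C$. If $V_j>2s$, then $U_j'\in[V_j/2,2V_j]$, and (3) gives $|Y_j|\le4s(1+V_j)(V_j+1/V_j)$. Integrating, we find $\mathrm EY_j^2\le Cs$.

By (6) and Chebyshev's inequality, the first sum in (9) is at most $-sn/20$, except with probability $O(m/n+1/(sn))=O(a)$.

By (3) and (7), the expected absolute value of the second sum is at most

$$\sum_i\mathrm E(7|d_i|+2d_i^2)=O(s\sqrt{mn}).$$

So this sum is at most $sn/40$, except with probability $O(a)$.

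Finally, $z^\alpha\le1+z^2$ gives $\mathrm E(F(A)+F(A'))=O(n)$. So $F(A)+F(A')\le n/a$, except with probability $O(a)$. For small $a$, with probability at least $0.9$,

$$|F(A')-F(A)|\ge\Delta sn/40>a\Delta sn\ge\epsilon\,(F(A)+F(A')).$$

**Conclusion.** On this event, the common estimate is wrong for $A$ or for $A'$. So the failure event has probability at least $0.45$ under one of the two laws in (8). Under $\mathrm{law}(\omega)\otimes P$ it has probability at most $\delta\le1/3$. The data processing inequality gives

$$5s^2n\ge0.45\log\frac{0.45}{\delta}+0.55\log\frac{0.55}{1-\delta}\ge c\log\frac1\delta .$$

If $s=1/(an)$, then $s^2n\le a$, which is impossible for small $a$. Therefore $s=\epsilon/(a^2\Delta)$, and $k=\Omega(n)=\Omega(\eta^{-2}\log(1/\delta))$.

# E Proof of Lemma 5

Put $m=k+1$, $n=mN$ and $\gamma=\kappa/(8\log N)$. Restrict the sketch to $n$ coordinates and fix its randomness. Replace $\mathbf R$ by an $n\times m$ matrix of rank $m$ whose column space contains the original columns and the all-ones vector.

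Draw $w$ uniformly from $[1,2]^n$, and let $W=\sum_iw_i\in[n,2n]$. Consider the polytope

$$\mathcal P=\Big\{u\ge0:\ \sum_iu_ir_i=\sum_iw_ir_i\Big\}.$$

Every $u\in\mathcal P$ has sum $W$. For almost every $w$, the vector $\sum_iw_ir_i$ is not in the span of any $m-1$ rows, so every vertex has exactly $m$ nonzero entries. Fix such a $w$.

For almost every cost vector $t$, the minimum $v(t)$ of $\langle t,u\rangle$ over $\mathcal P$ is attained at a unique vertex $u(t)$. Let $B(t)$ be its support.

Given the support $B$ of a vertex, define $\lambda\in\mathbb R^m$ by $\langle\lambda,r_i\rangle=t_i$ for $i\in B$, and put $h_j=\langle\lambda,r_j\rangle$. By linear programming duality, $B(t)=B$ exactly when $t_j>h_j$ for all $j\notin B$. In that case $v(t)=\sum_jw_jh_j$.

**Step 1: random costs.** This step follows [5]. Let $t$ be uniform on $[1/N,1]^n$, and condition on $B(t)=B$ and on $(t_i)_{i\in B}$. For $j\notin B$, $t_j$ is uniform on $[\max\{h_j,1/N\},1]$, so its mean is at least $(1+h_j)/2$. For $j\in B$, $t_j=h_j\ge h_j/2$. Hence

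$$\frac W2\left(1+\frac1N\right)=\mathrm E\sum_jw_jt_j\ge\frac{W-2m}2+\frac{\mathrm Ev(t)}2,$$

and $\mathrm Ev(t)\le4m$. Also $\mathrm E\sum_j1/t_j\le2n\log N$.

Let $\mathcal T$ be the set of $t\in[1/N,1]^n$ with a unique optimum and with

$$v(t)\le16m,\qquad\sum_j1/t_j\le8n\log N .$$

By Markov's inequality, $\mathrm{vol}(\mathcal T)\ge\frac12(1-1/N)^n\ge\frac12\,4^{-m}$.

**Step 2: the background.** Let $\mu$ be the uniform probability measure on $\Omega=(0,1/\gamma]^n$. For $s\in\Omega$, define

$$y_j(s)=\begin{cases}\kappa/s_j&\text{if }s_j\le1,\\0&\text{otherwise.}\end{cases}$$

Map $t\in\mathcal T$ to $s\in\Omega$ by $s_j=t_j$ for $j\in B(t)$ and $s_j=t_j/\gamma$ otherwise. Raising the costs outside $B(t)$ leaves the optimal vertex unchanged. So $B(s)=B(t)$, and the map is injective. Its image $\mathcal S$ satisfies

$$\mu(\mathcal S)=\gamma^m\,\mathrm{vol}(\mathcal T)\ge\tfrac12(\gamma/4)^m.\tag{10}$$

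For $s\in\mathcal S$, write $u=u(s)$, $B=B(s)$ and $y=y(s)$. Then $s_j\le1$ on $B$, and $\langle s,u\rangle\le16m$. Every nonzero $y_j$ lies in $[\kappa,\kappa N]$, and

$$\sum_{j\notin B}y_j\le\kappa^2n,\qquad\sum_jy_j\le2\kappa n.\tag{11}$$

**Step 3: hiding the vertex.** For $s\in\mathcal S$, define $s'\in\Omega$ by

$$1/s_j'=1/s_j+u_j/\kappa .$$

Then $y(s')=y+u$, so $y(s')$ has the same sketch as $y+w$.

The map $s\mapsto s'$ is injective. Indeed, suppose that $s$ and $\tilde s$ have the same image, and let $u,\tilde u$ be their optimal vertices. Then $u_j-\tilde u_j=\kappa(1/\tilde s_j-1/s_j)$. Optimality of both vertices gives

$$0\ge\langle s-\tilde s,u-\tilde u\rangle=\kappa\sum_j\frac{(s_j-\tilde s_j)^2}{s_j\tilde s_j},$$

so $s=\tilde s$.

On each of the finitely many pieces where $u$ is constant, the arithmetic–geometric mean inequality bounds the Jacobian:

$$\prod_{j\in B}(1+u_js_j/\kappa)^{-2}\ge(1+16/\kappa)^{-2m}\ge(\kappa/17)^{2m}.\tag{12}$$

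**Step 4: the moments differ.** The vectors $A=y+w$ and $A'=y+u$ have a common sum $F_1\ge n$. Note that $F(A)/F_1$ is the average of $A_j^{\alpha-1}$ with weights $A_j/F_1$, and similarly for $A'$.

If $A_j>3$, then $A_j\le3y_j\le N$. By (11), such entries have total weight at most $6\kappa$. Therefore

$$\frac{F(A)}{F_1}\le3^\Delta+6\kappa(\rho-3^\Delta)\le3^\Delta(1+6\theta)\qquad(\alpha>1),$$

$$\frac{F(A)}{F_1}\ge3^{-\Delta}-6\kappa(3^{-\Delta}-\rho^{-1})\ge3^{-\Delta}(1-6\theta)\qquad(\alpha<1).$$

The $m$ entries of $A'$ on $B$ sum to at least $mN$. By Jensen's inequality, the weighted average of $(A'_j)^{\alpha-1}$ over $B$ is at least $\rho$ if $\alpha>1$, and at most $1/\rho$ if $\alpha<1$.

The other nonzero entries of $A'$ are at least $\kappa$, and they have total weight at most $\kappa^2$. Using $|\kappa^{\pm\Delta}-1|\le\Delta/\kappa$ and $\Delta\rho\le\rho-1+\Delta$, we get

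$$\frac{F(A')}{F_1}\ge\rho-\kappa^2(\rho-\kappa^\Delta)\ge\rho(1-\theta)\qquad(\alpha>1),$$

$$\frac{F(A')}{F_1}\le\rho^{-1}+\kappa^2(\kappa^{-\Delta}-\rho^{-1})\le\rho^{-1}(1+2\theta)\qquad(\alpha<1).$$

By (5), $F(A)$ and $F(A')$ differ by a factor larger than $K$.

**Step 5: the failure probability.** Some $j\in B$ has $u_j\ge N$, and for it $s'_j\le s_j\le16m/N$. So both $s$ and $s'$ lie in

$$\mathcal H=\{s\in\Omega:\min_js_j\le16m/N\},\qquad\mu(\mathcal H)\le16\gamma m^2 .$$

The set $\mathcal H$ depends neither on the sketch nor on $w$. Let $\mathcal E_1$ be the set of $s\in\mathcal H$ for which the estimator fails on $y(s)+w$. Let $\mathcal E_0$ be the set of $s\in\mathcal H$ for which it fails on $y(s)$.

For every $s\in\mathcal S$, either $s\in\mathcal E_1$ or $s'\in\mathcal E_0$. By injectivity, (10) and (12),

$$\mu(\mathcal E_0)+\mu(\mathcal E_1)\ge\tfrac12(\kappa/17)^{2m}(\gamma/4)^m .$$

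Averaged over the sketch and $w$, the left side is at most $2\delta\mu(\mathcal H)$. Since $m\le2k$,

$$\delta\ge\frac{(\kappa/34)^{2m}\gamma^k}{64m^2}\ge\left(\frac{c\kappa^5}{\log N}\right)^k .$$

# F Proof of Lemma 6

Call the sum of the updates in a stream its *net vector*. Given $X$, feed the algorithm the following five parts.

1. Insert $T+T_0$ units into every coordinate.
2. Apply $T$ uniformly random updates, followed by their inverses in reverse order.
3. Insert $X$.
4. Apply $T_1$ independent blocks, each uniform among the streams of length at most $T_0$ with net vector zero. The empty stream is included.
5. Delete $T+T_0$ units from every coordinate.

This stream stays non-negative and ends at $X$. There are finitely many transition tables on $2^S$ states, so $T,T_0,T_1$ can be chosen to work for all of them.

For large $T$, with probability at least $1-\mu/2$, part 2 ends at a state $q_0$ in a closed, strongly connected set of states. If it does not, take $\Lambda=\mathbb Z^D$ and output anything. Otherwise, let $\Lambda$ be the set of net vectors of the closed walks at $q_0$. It is closed under addition and does not depend on $X$.

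We show that $\Lambda$ is a group. Repeating a stream with net vector $Y$ eventually runs through a cycle. So $\Lambda$ contains $\lambda_0+jpY$ for all $j\ge0$, for some $\lambda_0$ and some $p\ge1$. As $Y\in\mathbb Z^D$ is arbitrary, the convex cone generated by $\Lambda$ is dense in $\mathbb R^D$, and hence equals $\mathbb R^D$.

Thus, for $\lambda\in\Lambda$, the vector $-\lambda$ is a non-negative rational combination of elements of $\Lambda$. So $-j\lambda\in\Lambda$ for some $j\ge1$, and $-\lambda=-j\lambda+(j-1)\lambda\in\Lambda$.

Let $\mathcal C_X$ be the set of states reachable from $q_0$ with net vector in $X+\Lambda$. Appending a walk back to $q_0$ shows that different cosets give disjoint sets. These sets are nonempty, so the index of $\Lambda$ is at most $2^S$.

Any two states of $\mathcal C_X$ are joined through $q_0$ by a walk with net vector in $\Lambda$. Inserting a closed walk at $q_0$ makes this net vector zero. So, for large $T_0$, part 4 is an irreducible aperiodic Markov chain on $\mathcal C_X$. For large $T_1$, it ends within total variation distance $\mu/2$ of its stationary law.

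That law depends on $X$ only through $X+\Lambda$. The estimator samples a state from it, runs part 5, and returns the output of the algorithm.

# G Proof of Theorem 3

**Lower bound.** Apply Lemma 6 with $\mu=\delta/6$, and put $k=\lfloor2S/\log_2M\rfloor$.

By Minkowski's second theorem, the product of the successive minima of $\Lambda$ in the maximum norm is at most $2^S$. Each minimum is at least $1$, so at most $k$ of them exceed $\sqrt M$. Let $V$ be the real span of the vectors of $\Lambda$ with norm at most $\sqrt M$. Then $V$ has codimension at most $k$, and every point of $V$ is within $D\sqrt M$ of $\Lambda$.

Consider the linear sketch of size at most $k+1$ that records $F_1=\sum_iA_i$ and $A$ modulo $V$. If $F_1=0$, output zero. Otherwise put

$$\bar A=\frac{M}{2F_1}A,\qquad X=\lceil\bar A+\xi\rceil\in\{0,\dots,M\}^D,$$

where $\xi$ is uniform on $[0,M^{3/4}]^D$.

From the sketch we can compute some $\tilde A\in\bar A+V$ and sample $\lceil\tilde A+\xi\rceil+\Lambda$. Now $\tilde A-\bar A$ is within $D\sqrt M$ of $\Lambda$. So the law of this sample is within total variation distance $D^2M^{-1/4}\le\delta/6$ of the law of $X+\Lambda$.

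We have $\bar A_i\le X_i\le\bar A_i+2M^{3/4}$ and $F(\bar A)\ge(M/2D)^\alpha$. Use subadditivity of $z^\alpha$ for $\alpha<1$, and the mean value theorem for $\alpha>1$. This gives

$$1\le\frac{F(X)}{F(\bar A)}\le1+16D^3M^{-\alpha/8}\le1+\epsilon\Delta .$$

After rescaling the output, we have a sketch with failure probability at most $4\delta/3\le1/3$ and approximation ratio $K(1+\epsilon\Delta)$. This change of ratio multiplies $N_0$ by at most $e$ and $\eta$ by at most $2$. Theorem 1 therefore gives $k+1=\Omega(k^*)$.

It remains to rule out $k=0$. In that case $V=\mathbb R^D$. The output laws for $\lceil\xi\rceil$ and for $\lceil(M/2)e_1+\xi\rceil$ are then within $\delta/6$ of each other. But the moments of these two vectors differ by a factor of at least $M^{\alpha/4}/(16D)>3\ge K$, which contradicts Lemma 6.

Hence $k\ge1$, and $S\ge\frac{k+1}4\log_2M=\Omega(k^*\log M)$.

**Upper bound.** Use a sketch from Section 2 with failure probability $\delta/2$ and size $k=O(k^*)=O(D)$. Add a counter for $F_1$, which detects $A=0$. All counters are stored modulo a fixed integer of size $M^{O(1)}$, so intermediate values do not matter. Block sums need nothing more.

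For skewed projections, (2) shows that all $|r_{ij}|\le M$, except with probability $2kDM^{-\alpha/4}$. Round the entries to multiples of $M^{-5}$. Each projection then takes $O(\log M)$ bits and changes by at most $DM^{-4}$.

Before estimating, add independent noise, uniform on $[0,M^{-2}]$, to each projection. With this noise, the rounded and the exact projections are within total variation distance $kDM^{-2}$.

The density of $Z$ is unimodal [22]. By Fourier inversion it is at most

$$\frac{\Gamma(1+1/\alpha)}{\pi|\cos(\pi\alpha/2)|^{1/\alpha}}\le\left(\frac3{\alpha\Delta}\right)^{1/\alpha}\le M .$$

Since $F\ge1$ for a nonzero integer vector, the noise changes the law of the exact projections by at most $k/M$. These three errors add up to less than $\delta/2$.
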